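# Looping Hidden Markov Models: a Rice theorem for quantitative information flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** An abstract Hidden Markov Model, or HMM, describes a probabilistic program by the distribution of posteriors that its observer can reach. Programs are compared by applying uncertainty measures to those posteriors. We ask which comparisons can be decided for programs with loops that have finitely many states, rational probabilities and almost-sure termination.

Our main result is that no non-trivial measure of leakage can be compared algorithmically, even for a one-bit secret that is never overwritten. There is a fixed program $R$, and from any counter machine we construct two further programs. If the machine does not halt, both have the same denotation as $R$. If it halts, one leaks strictly more than $R$ and the other strictly less, for every non-trivial choice of measure and prior at once. Hence equality of abstract HMM's is undecidable, and no effective program logic is complete for them.

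We deduce that it is undecidable whether such a program leaks more than half a bit of Shannon information, and likewise for every rational threshold between 0 and 1.

Finally, we show that equality is decidable when the program's matrices generate only finitely many kernels and images. That covers all programs whose steps are invertible matrices, and all programs that only read or permute their hidden state.

*Keywords:* Abstract Hidden Markov Models, quantitative information flow, Blackwell order, decidability.

## 1. Introduction

### 1.1. Setting and overview

A probabilistic program with hidden state can be understood through what it does to an adversary's beliefs. McIver, Morgan and Rabehaja [1] make that precise with *abstract HMM's*, functions that take a prior to a distribution of posteriors. The names of the observations are discarded, and only the conclusions drawn from them remain. They prove this view dual to a backwards one, in which a program transforms *uncertainty measures* such as Shannon entropy or the probability of a wrong guess.

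Their concrete aim is a method for proving leakage properties from program text, and they point to loops as a reason for preferring their semantics to matrices. A semantics for iteration is given in [2], and a source-level logic has since appeared [3]. How much can such a method achieve on loops?

For finite-state programs there are grounds for hope. Equality of the distributions of observations is decidable in polynomial time [4], and so is the absence of any leak. When the outputs range over a finite set, Shannon leakage can be compared with a threshold [5]. But a leak inside a loop produces infinitely many observation sequences. For that case Kiefer [6] proved the threshold problem undecidable for one measure, total variation distance. His argument depends on the corner in that measure's graph. It says nothing about smooth measures such as Shannon's, nor about equality of denotations.

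We settle these questions together, by a single construction that does not depend on the measure. The construction needs singular matrices, and we show that without them equality becomes decidable.

### 1.2. Principal contributions and aims

Our contributions are the following.

- **A Rice theorem for leakage** (Thm. 13). A measure and a prior either assign the same leakage to all channels, or make comparison with one fixed looping channel undecidable.
- **Incompleteness** (Cors. 14, 15). Equality of looping HMM's is complete for the co-recursively-enumerable (co-r.e.) sets. No relation between equality and comparison by a single non-trivial test has a sound and complete effective proof system.
- **Undecidability of the Shannon bounding problem** (Thm. 17). This holds for mutual information and for capacity, at every rational threshold in $(0,1)$.
- **Decidability of equality for tame programs** (Thm. 21). These include the generic case, in which every step is an invertible matrix.

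Our aim is to mark the limits of exact reasoning about leakage. Theorem 13 is the central result, and its proof in §§4–6 is elementary. Theorem 21 uses published results on group algebras, which are stated in Appendix A.

### 1.3. General notations

As in [1], we write $u.\pi$ for the application of a semantic function, and $\Sigma\delta$ for the sum of the entries of a vector or matrix $\delta$. Distributions are row vectors. The set $\mathcal X$ of secrets is finite and has at least two elements. Its distributions form $\mathbb D\mathcal X$, and $[x]$ is the point distribution on $x$. Entropies are in bits.

## 2. Hypers, uncertainty and refinement: review

The notions in this section are from [1], apart from the term "sensitive".

**Definition 1 (Hypers).** A *hyper* is a distribution on $\mathbb D\mathcal X$. For a non-negative vector $\delta\neq0$, let $\langle\delta\rangle$ be the measure that puts weight $\Sigma\delta$ on the posterior $\delta/\Sigma\delta$. Put $\langle0\rangle=0$.

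If $\delta,\delta'$ are proportional, then $\langle\delta\rangle+\langle\delta'\rangle=\langle\delta+\delta'\rangle$. In this way hypers merge observations that lead to the same conclusion.

**Definition 2 (Uncertainty measures and tests).** An *uncertainty measure* is a continuous concave function $u:\mathbb D\mathcal X\to\mathbb R_{\ge0}$. A *test* is such a $u$ together with a prior $\pi$. The test is *sensitive* if
$$u.\pi\;>\;\sum_x\pi_x\,u.[x].$$

The left side is the adversary's uncertainty when nothing is revealed, and the right side is her uncertainty when everything is. By Jensen's inequality, every channel leaves her with an expected uncertainty between the two. So the sensitive tests are exactly those that detect some leak. In particular, every non-affine $u$ is sensitive at every prior of full support.

We extend $u$ to non-negative vectors by $\hat u(\delta)=(\Sigma\delta)\,u.(\delta/\Sigma\delta)$ and $\hat u(0)=0$. The extension is continuous, concave and positively homogeneous.

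A program $P$ denotes a function $[\![P]\!]$ from priors to hypers. Its transformer gives the expected value $\mathrm{wp}.P.u.\pi$ of $u$ on the hyper $[\![P]\!].\pi$. *Refinement* $P\sqsubseteq Q$ means that $\mathrm{wp}.P.u.\pi\le\mathrm{wp}.Q.u.\pi$ for all tests; on channels it is Blackwell's order [7]. Differences of uncertainty measures are dense in the continuous functions [1], so mutual refinement is equality of denotations.

## 3. Looping HMM's

### 3.1. Matrices and their denotations

**Definition 3 (Looping HMM).** A *looping HMM* is a finite directed multigraph of locations. It has a location *start*, and a location *stop* with no outgoing edges.

Each location $\ell$ has a finite set $\mathcal X_\ell$ of hidden states, which is $\mathcal X$ at start and stop. Each edge $e:\ell\to\ell'$ has a non-negative rational $\mathcal X_\ell\times\mathcal X_{\ell'}$ matrix $H_e$. The entry $(H_e)_{x,x'}$ is the probability, in state $x$, of taking $e$ and moving to $x'$. From each $(\ell,x)$ with $\ell\neq\textit{stop}$ these probabilities sum to 1, and stop is reached with probability 1.

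The adversary sees the edges taken. For a path $w$, let $H_w$ be the product of its matrices. A *run* is a path from start to stop, and summing over runs we have
$$[\![P]\!].\pi=\sum_w\langle\pi H_w\rangle,\qquad \mathrm{wp}.P.u.\pi=\sum_w\hat u(\pi H_w).$$

The underlying Markov chain is finite and absorbing. We can therefore compute rationals $\kappa$ and $\rho<1$ such that
$$\sum_{\text{paths }w\text{ of length }m}\Sigma H_w\;\le\;\kappa\rho^m\qquad\text{for all }m. \tag{1}$$
Thus $\mathrm{wp}.P.u.\pi$ can be approximated to any precision when $u$ is computable and $\pi$ is rational.

### 3.2. A special case: looping channels

**Definition 4 (Looping channel).** A *looping channel* is an almost surely terminating program of the following form. The hidden local variable $z$ and the observation $y$ range over finite sets, and the probabilities are rational.

```
z := z_x;
loop
    with probability η(z):        exit
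    with probability H_y(z,z'):   leak y;  z := z'
end loop
// z is discarded, and x is unchanged.
```

This is a looping HMM with three locations. Its *matrix* $C$ has one column for each output word $o=y_1\cdots y_m$, namely $C_{x,o}=(H_{y_1}\cdots H_{y_m}\eta)_{z_x}$. Its denotation takes $\pi$ to $\sum_o\langle(\pi_xC_{x,o})_x\rangle$.

We shall define such programs through their matrices. Call a function on words *recognisable* if it has the form $y_1\cdots y_m\mapsto\alpha H_{y_1}\cdots H_{y_m}\eta$, with non-negative rational vectors and matrices that need not be stochastic. Indicators of regular languages are recognisable. The recognisable functions are effectively closed under sums, non-negative rational multiples, pointwise products, concatenation products, and composition with a morphism of free monoids [8].

The next lemma is a standard normalisation (compare [9]).

**Lemma 5 (From recognisable matrices to programs).** *Suppose that all rows of $C$ are recognisable and have the same sum $\zeta$, with $0<\zeta<\infty$. Then $\zeta$ is rational, and we can compute a looping channel with matrix $C/\zeta$.*

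*Proof.* Treat each row separately. After adding a fresh state $z_x$, we may assume that $\alpha$ is the unit vector at $z_x$. Delete every state that lies on no accepting path of positive weight.

Put $H=\sum_yH_y$. Every entry of $\sum_mH^m$ is bounded by a constant multiple of $\zeta$, so that series converges. Hence $v=(1-H)^{-1}\eta$ is a positive rational vector, with $v=\eta+Hv$ and $v_{z_x}=\zeta$.

Replace $(H_y)_{z,z'}$ by $(H_y)_{z,z'}v_{z'}/v_z$, and $\eta_z$ by $\eta_z/v_z$. The new probabilities out of each state sum to 1. From state $z$ the output $o$ now has probability $(H_o\eta)_z/v_z$, and these probabilities also sum to 1. $\square$

In particular, looping channels are closed under *visible mixture*, in which one of several channels is chosen with given rational probabilities and the choice is leaked. The wp of a visible mixture is the corresponding average.

## 4. Counter machines vs. hypers: cancelling the faulty runs

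A finite-state program can print a sequence of counter instructions, but it cannot check that the sequence is executable. We arrange instead that every faulty sequence contributes equally to the hypers being compared.

### 4.1. Valid words and their margins

Let $\mathcal A=\{\mathsf{inc}_j,\mathsf{dec}_j,\mathsf{zero}_j: j=1,2\}$. The *$j$-blocks* of a word over $\mathcal A$ are its maximal factors that contain no $\mathsf{zero}_j$.

**Definition 6 (Validity and margins).** A word $a=a_1\cdots a_n$ is *valid* if the following holds for $j=1,2$. Every $j$-block has equally many $\mathsf{inc}_j$ and $\mathsf{dec}_j$, and no prefix of it has more $\mathsf{dec}_j$ than $\mathsf{inc}_j$.

The *margin* $d_i$ at position $i$ is defined as follows.

- If $a_i=\mathsf{dec}_j$, it is the number of $\mathsf{inc}_j$ minus the number of $\mathsf{dec}_j$ strictly before $i$ in its $j$-block.
- If $a_i=\mathsf{inc}_j$, it is the number of $\mathsf{dec}_j$ minus the number of $\mathsf{inc}_j$ strictly after $i$ in its $j$-block.
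- If $a_i=\mathsf{zero}_j$, it is 1.

The valid words are the executable sequences that begin and end with both counters zero. A *counter machine* is a regular language $L$ of words over $\mathcal A$ of length at least 2, given by a finite automaton. It *halts* if $L$ contains a valid word. Halting is r.e.-complete by Minsky's theorem [10]: take for $L$ the control paths of a two-counter program that loads its input at the start and empties its counters at the end.

**Lemma 7 (Margins detect faults).** *All margins of a valid word are at least 1. An invalid word has a margin equal to 0.*

*Proof.* Within a $j$-block, follow the height, that is the running count of $\mathsf{inc}_j$ minus $\mathsf{dec}_j$. In a valid word, the margin of a decrement is the height just before it. The margin of an increment is the height just after it, because the block ends at height 0. Both are at least 1.

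In an invalid word, suppose first that some height becomes negative. Then the first decrement in that block to make it so has margin 0. Otherwise some block ends at a height $h>0$, and an increment from $h-1$ to $h$ has margin 0. $\square$

### 4.2. Even and odd markings

For a word $a$ of length $n\ge2$ and a marking $\varepsilon\in\{0,1\}^n$, put
$$p(a,\varepsilon)=1+\sum_{i=1}^n\bigl(\varepsilon_i+(1-\varepsilon_i)2^{-d_i}\bigr),\qquad \operatorname{sg}\varepsilon=(-1)^{\varepsilon_1+\dots+\varepsilon_n}.$$

For example, the invalid word $\mathsf{inc}_1\mathsf{zero}_1$ has margins $0,1$. Its even markings give the values $5/2$ and $3$, and so do its odd markings. The valid word $\mathsf{inc}_1\mathsf{dec}_1$ has margins $1,1$. Its even markings give $2$ and $3$, whereas its odd markings give $5/2$ twice.

**Lemma 8 (Parity).**

1. *The function $p$ is recognisable over the alphabet $\mathcal A\times\{0,1\}$. It satisfies $1\le p\le1+n2^n$ and $\sum_\varepsilon\operatorname{sg}\varepsilon\,(p(a,\varepsilon)+1)=0$.*
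2. *If $a$ is invalid, there is a bijection between its even and odd markings that preserves $p$.*
3. *If $a$ is valid, then $p(a,\varepsilon)\le n+1$. Moreover*
$$S_a(c):=\sum_\varepsilon\frac{\operatorname{sg}\varepsilon}{p(a,\varepsilon)+c}$$
*is positive for all $c\ge0$, and is at least $32^{-n}$ for $0\le c\le1$.*

*Proof.* (1) A weighted automaton guesses the position $i$, and so sums over it. If $\varepsilon_i=1$ it gives weight 1. If $\varepsilon_i=0$ and $a_i$ is a zero test, it gives weight $1/2$. In the other cases it also guesses, and checks, the relevant end of the $j$-block. It then obtains $2^{-d_i}$ by multiplying weights $2$, $1/2$ or $1$ over the letters in between.

The bounds hold because $|d_i|<n$. The signed sum vanishes because $p$ is affine in $\varepsilon$ and $n\ge2$.

(2) Flip $\varepsilon_i$ at a fixed position with $d_i=0$.

(3) Write $p(a,\varepsilon)=p(a,0)+\sum_i\varepsilon_ih_i$, where $h_i=1-2^{-d_i}\in[\tfrac12,1]$. The largest value is $n+1$. Applying the fundamental theorem of calculus in each coordinate gives
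$$S_a(c)=n!\,\prod_ih_i\int_{[0,1]^n}\Bigl(p(a,0)+c+\sum_it_ih_i\Bigr)^{-n-1}dt\;>\;0 .$$
For $c\le1$ this is at least $n!\,2^{-n}(n+2)^{-n-1}$. Since $n\ge2$, we have $(n+2)^n/n!\le e^{n+2}\le8^n$ and $n+2\le2^n$. The bound follows. $\square$

## 5. From one uncertainty measure to all of them

Lemma 8 gives a definite sign for the functions $1/(p+c)$. We need one for every uncertainty measure. On one bit, every measure is an affine function plus a mixture of the elementary measures $\min(\alpha\delta_0,\beta\delta_1)$, with $\alpha,\beta>0$. We therefore add a further leak that turns each elementary measure, very nearly, into a function of the kind that Lemma 8 handles.

### 5.1. A smoothing channel

Imagine leaking a real number $y\in[0,1]$, with density $2y$ when the secret is 0 and $2(1-y)$ when it is 1. For $A,B>0$, splitting the integral at $y^*=B/(A+B)$ gives
$$\int_0^1\min\bigl(2Ay,\;2B(1-y)\bigr)\,dy=\frac{AB}{A+B}. \tag{2}$$

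A terminating program can leak only finitely many digits of $y$. For a bit string $b$, let $I_b$ be the interval of numbers whose binary expansion begins with $b$, and put
$$K_0(b)=\int_{I_b}2y\,dy,\qquad K_1(b)=\int_{I_b}2(1-y)\,dy .$$
Both functions are recognisable. Indeed the column $K=(K_0,K_1)^{\mathsf T}$ is $(1,1)^{\mathsf T}$ at the empty string, and
$$K(0b)=\begin{pmatrix}1/4&0\\1/4&1/2\end{pmatrix}K(b),\qquad K(1b)=\begin{pmatrix}1/2&1/4\\0&1/4\end{pmatrix}K(b).$$

We need more precision near 0 and 1 than in the middle. Let $\Pi_l$ consist of the strings $0^k1v$ and $1^k0v$, with $k\ge1$ and $v$ of length $l$. Their intervals partition $(0,1)$ up to endpoints, so each of $K_0,K_1$ sums to 1 over $\Pi_l$. For $b\in\Pi_l$ and $y\in I_b$, the length of $I_b$ is at most $2^{-l}\min(y,1-y)$.

**Lemma 9 (Smoothing).** *Put $G_l(A,B)=\sum_{b\in\Pi_l}\min\bigl(AK_0(b),BK_1(b)\bigr)$. For all $A,B>0$,*
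$$0\;\le\;G_l(A,B)-\frac{AB}{A+B}\;\le\;\frac{\min(A,B)^2}{4^{l+1}(A+B)} .$$

*Proof.* Put $f(y)=2Ay$ and $g(y)=2B(1-y)$, so that $f-g=2(A+B)(y-y^*)$. On any interval,
$$\min\Bigl(\int f,\int g\Bigr)-\int\min(f,g)=\min\Bigl(\int(f-g)_+,\int(g-f)_+\Bigr).$$
This is zero unless $y^*$ is interior to the interval. In that case it is $(A+B)s^2$, where $s$ is the distance from $y^*$ to the nearer endpoint. For an interval of $\Pi_l$ we have $s\le2^{-l-1}\min(A,B)/(A+B)$. Now sum over $\Pi_l$ and use (2). $\square$

### 5.2. Valid words are seen by every elementary measure

Four digits per instruction are enough, provided that we treat the two values of the secret symmetrically.

**Lemma 10 (Strictness).** *For a word $a$ of length $n\ge2$ and $\alpha,\beta>0$, put*
$$D_a(\alpha,\beta)=-\sum_\varepsilon\operatorname{sg}\varepsilon\,\Bigl(G_{4n}\bigl(\alpha\,p(a,\varepsilon),\,\beta\bigr)+G_{4n}\bigl(\alpha,\,\beta\,p(a,\varepsilon)\bigr)\Bigr).$$
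*Then $D_a(\alpha,\beta)=0$ if $a$ is invalid, and $D_a(\alpha,\beta)>0$ if $a$ is valid.*

*Proof.* The first claim is Lem. 8(2). For the second, assume by symmetry that $\beta\le\alpha$.

First replace each $G_{4n}(A,B)$ by $AB/(A+B)$. Since
$$\frac{\alpha p\beta}{\alpha p+\beta}=\beta-\frac{\beta^2/\alpha}{p+\beta/\alpha},$$
and similarly with $\alpha,\beta$ exchanged, the result is
$$\frac{\beta^2}{\alpha}S_a(\beta/\alpha)+\frac{\alpha^2}{\beta}S_a(\alpha/\beta)\;\ge\;32^{-n}\,\frac{\beta^2}{\alpha},$$
by Lem. 8(3).

Now consider the errors made by that replacement. Every pair $(A,B)$ involved has $\min(A,B)\le(n+1)\beta\le2^n\beta$ and $A+B\ge\alpha$. By Lem. 9, each error lies between 0 and $4^{-3n-1}\beta^2/\alpha$. Exactly $2^n$ of the errors enter $D_a$ with a negative sign. Hence
$$D_a(\alpha,\beta)\;\ge\;\bigl(32^{-n}-2^n4^{-3n-1}\bigr)\frac{\beta^2}{\alpha}\;=\;\frac34\,32^{-n}\,\frac{\beta^2}{\alpha}\;>\;0.\qquad\square$$

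## 6. A Rice theorem for leakage

### 6.1. Three channels on one bit

**Definition 11 (The channels $C^\tau_L$).** Take a counter machine $L$ and $\tau\in\{-1,0,1\}$. Form a two-row matrix whose columns are indexed by $(\sigma,a,\varepsilon,b)$, where
$$\sigma\in\{0,1\},\qquad a\in\mathcal A^n,\qquad\varepsilon\in\{0,1\}^n,\qquad b\in\Pi_{4n},\qquad n\ge2 .$$
That column is the factor $32^{-n}\bigl(1-\tau\operatorname{sg}\varepsilon\cdot\mathbf 1_L(a)\bigr)$ times
$$\begin{pmatrix}p(a,\varepsilon)K_0(b)\\K_1(b)\end{pmatrix}\ \text{ if }\sigma=0,\qquad \begin{pmatrix}K_0(b)\\p(a,\varepsilon)K_1(b)\end{pmatrix}\ \text{ if }\sigma=1 .$$
Let $C^\tau_L$ be this matrix divided by $\zeta=\sum_{n\ge2}32^{-n}\sum_{a,\varepsilon}\bigl(p(a,\varepsilon)+1\bigr)$.

So $C^0=C^0_L$ does not depend on $L$. On the words of $L$, the channel $C^{1}_L$ uses only odd markings and $C^{-1}_L$ uses only even ones.

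For any one-bit channel $C$, write $\Phi_C(\alpha,\beta)=\sum_o\min(\alpha C_{0,o},\beta C_{1,o})$.

**Lemma 12 (Properties of $C^\tau_L$).** *From $L$ and $\tau$ we can compute a looping channel with matrix $C^\tau_L$. Furthermore:*

1. *If $L$ does not halt, then $C^{\pm1}_L$ arises from $C^0$ by replacing disjoint pairs $v,v$ of equal columns by $2v,0$.*
2. *If $L$ halts, then $\Phi_{C^{-1}_L}(\alpha,\beta)<\Phi_{C^0}(\alpha,\beta)<\Phi_{C^1_L}(\alpha,\beta)$ for all $\alpha,\beta>0$.*

*Proof.* Write each column index as a word. It consists of $\sigma$, then the initial part $0^k1$ or $1^k0$ of $b$, and then $n$ letters $(a_i,\varepsilon_i,v_i)$, where $v_i$ holds the next four bits of $b$. Use disjoint alphabets for the three parts.

These words form a regular language, and each factor in Def. 11 is a recognisable function of the word. In particular, the factor containing $\tau$ takes each of the values $0,1,2$ on a regular set. So both rows are recognisable.

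Summing either row over $\sigma$ and $b$ leaves the factor times $p(a,\varepsilon)+1$. By Lem. 8(1), the terms containing $\tau$ cancel when we sum over $\varepsilon$. Both rows therefore sum to $\zeta$. This is finite, being at most $\sum_n(12/32)^n(2+n2^n)$. Lem. 5 now gives the program.

Claim (1) follows from Lem. 8(2). Claim (2) follows from Lem. 10, because
$$\Phi_{C^\tau_L}(\alpha,\beta)-\Phi_{C^0}(\alpha,\beta)=\frac\tau\zeta\sum_{a\in L}32^{-|a|}D_a(\alpha,\beta).\qquad\square$$

### 6.2. All secrets, all measures, all priors

**Theorem 13 (Rice theorem for leakage).** *For every finite $\mathcal X$ with at least two elements there is a looping channel $R$ on $\mathcal X$ with the following property. From any counter machine $L$ we can compute looping channels $P^-_L$ and $P^+_L$ such that:*

1. *If $L$ does not halt, then $[\![P^-_L]\!]=[\![R]\!]=[\![P^+_L]\!]$.*
2. *If $L$ halts, then for every sensitive test $(u,\pi)$,*
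$$\mathrm{wp}.P^-_L.u.\pi\;<\;\mathrm{wp}.R.u.\pi\;<\;\mathrm{wp}.P^+_L.u.\pi .$$

*Proof.* Let $\mathcal X=\{1,\dots,N\}$. We lift a one-bit channel $C$ to a channel $\tilde C$ on $\mathcal X$ as follows. Choose $k$ uniformly from $\{1,\dots,N-1\}$ and leak it. If $x<k$, leak $x$ using a fresh symbol. Otherwise run $C$, on the bit 0 if $x=k$ and on the bit 1 if $x>k$. Let $P^-_L$, $R$ and $P^+_L$ be the liftings of $C^{-1}_L$, $C^0$ and $C^1_L$.

Merging equal columns does not change a denotation, and lifting respects such merges. So (1) follows from Lem. 12(1).

For (2), let $\pi^{k}$ and $\pi^{>k}$ be the unnormalised restrictions of $\pi$ to $x=k$ and to $x>k$. The function
$$f_k(s)=\hat u\bigl(s\,\pi^k+(1-s)\,\pi^{>k}\bigr)$$
is continuous and concave on $[0,1]$. If it is affine, then
$$\hat u(\pi^k+\pi^{>k})=2f_k(\tfrac12)=f_k(1)+f_k(0)=\hat u(\pi^k)+\hat u(\pi^{>k}).$$
If that held for all $k$, we would have $u.\pi=\sum_x\pi_x\,u.[x]$. Since the test is sensitive, some $f_k$ is not affine.

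Let $\mu_k=-f_k''$ in the sense of distributions. It is a non-negative measure on $(0,1)$, and it is zero only if $f_k$ is affine. The usual Green's-function representation is
$$f_k(s)=sf_k(1)+(1-s)f_k(0)+\int\min\bigl((1-t)s,\;t(1-s)\bigr)\,d\mu_k(t).$$
By homogeneity, for all $A,B\ge0$,
$$\hat u(A\pi^k+B\pi^{>k})=Af_k(1)+Bf_k(0)+\int\min\bigl((1-t)A,\;tB\bigr)\,d\mu_k(t).$$
Summing over the columns of $\tilde C$, and using Tonelli's theorem, we obtain
$$\mathrm{wp}.\tilde C.u.\pi=\frac1{N-1}\sum_{k=1}^{N-1}\Bigl(\sum_{x<k}\pi_x\,u.[x]+f_k(1)+f_k(0)+\int\Phi_C(1-t,t)\,d\mu_k(t)\Bigr).$$
All terms are finite, because $u$ is bounded. Only the integrals depend on $C$. By Lem. 12(2) their integrands are strictly ordered at every $t\in(0,1)$, and some $\mu_k$ is non-zero. $\square$

The measure $u$ need not be smooth, strictly concave or computable. The same two programs serve for every test.

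### 6.3. Consequences for program logics

**Corollary 14 (No non-trivial comparison is axiomatisable).** *Let $\preceq$ be a relation on looping channels over $\mathcal X$ such that*

- *$[\![P]\!]=[\![Q]\!]$ implies $P\preceq Q$; and*
- *$P\preceq Q$ implies $\mathrm{wp}.P.u.\pi\le\mathrm{wp}.Q.u.\pi$ for some sensitive test, which may depend on $P$ and $Q$.*

*Then neither $\{P:P\preceq R\}$ nor $\{P:R\preceq P\}$ is recursively enumerable.*

*Proof.* By Thm. 13, each of $P^+_L\preceq R$ and $R\preceq P^-_L$ holds exactly when $L$ does not halt. $\square$

The corollary applies to equality, to refinement, and to comparison by any one sensitive test. It applies to comparison by one non-affine measure over all priors, such as the "more capable" order of information theory. It also applies to comparison of Shannon capacities: use a prior that achieves the larger capacity, or the uniform prior if both are zero.

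A proof system with mechanically checkable proofs derives a recursively enumerable set. So every such system that is sound for one of these relations is incomplete, even with the specification fixed to be $R$.

**Corollary 15 (Degree of equality and refinement).** *Equality of denotations and refinement are both co-r.e.-complete for looping HMM's. This holds already for looping channels on one bit.*

*Proof.* Hardness follows from Thm. 13. For membership, note that $\mathrm{wp}.P.u.\pi$ is continuous in $\pi$ and 1-Lipschitz in $u$ for the uniform norm. Each $u$ is a uniform limit of minima of finitely many non-negative rational linear functions. A failure of refinement is therefore witnessed by such a minimum and a rational prior. We can enumerate those, and confirm a strict inequality using (1). Equality is mutual refinement. $\square$

## 7. Shannon leakage: the bounding problem

The threshold $\mathrm{wp}.R.u.\pi$ in Thm. 13 is a fixed real number, which need not be rational. The *bounding problem* [11] asks about rational thresholds. For Shannon entropy we close that gap with a channel whose leakage complements that of $R$.

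For a one-bit channel $C$, let $E(C)$ be the conditional entropy of a uniform secret given the output. Then
$$E(C)=\tfrac12\sum_o\varphi(C_{0,o},C_{1,o}),\qquad\text{where}\quad\varphi(A,B)=A\log\tfrac{A+B}{A}+B\log\tfrac{A+B}{B}.$$
The *Shannon leakage* of $C$ is the mutual information $1-E(C)$.

Call $C$ *symmetric* if exchanging its rows only permutes its columns. The channels of Def. 11 are symmetric, as one sees by complementing $\sigma$ and the bits of $b$.

**Lemma 16 (Shannon complement).** *For every one-bit looping channel $C$ there are a symmetric looping channel $\bar C$ and rationals $c>0$ and $r$ such that $E(C)+c\,E(\bar C)=r$.*

*Proof.* Implement each random choice of $C$ with fair coins, by rejection sampling on a common denominator. This gives a finite-state simulator. Let $X$ be the uniform secret, and let $T$ be the string of coins tossed. Given $X$, the string $T$ ranges over a prefix-free set and takes the value $t$ with probability $2^{-|t|}$. So
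$$r:=\mathrm{Ent}(X,T)=1+\mathbb E|T|.$$
This is rational, since $\mathbb E|T|$ is an expected absorption time in a finite rational Markov chain.

Encode the output as a bit string $W$, using distinct blocks of equal length for the letters and for an end marker. As $W$ is a function of $(X,T)$, the chain rule gives
$$r=\mathrm{Ent}(W)+E(C)+\mathrm{Ent}(T\mid X,W). \tag{3}$$

Let $S$ be any random string in a prefix-free set, and $V$ any discrete random variable. Expanding $\Pr[S\mid V]$ one bit at a time gives
$$\mathrm{Ent}(S\mid V)=\sum_{v,s}\varphi\bigl(\Pr[V=v,\ s0\le S],\ \Pr[V=v,\ s1\le S]\bigr), \tag{4}$$
where $\le$ is the prefix order. The arguments of $\varphi$ here add up to $\mathbb E|S|$. We claim that for the first and last terms on the right of (3) these arguments are recognisable.

For $\mathrm{Ent}(W)$ they are the functions $s\mapsto\Pr[si\le W]$, for $i=0,1$. An automaton follows $C$ on the complete blocks of $s$ and stores the incomplete block. Its final weight is the probability that the next block begins with the stored bits followed by $i$.

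For $\mathrm{Ent}(T\mid X,W)$, observe that $x$ and $s$ determine the output produced so far. So we can index the sum by $(x,s,o)$, where $o$ is the rest of the output. The argument for bit $i$ is zero if the simulator has already stopped. Otherwise it is $2^{-|s|-2}\lambda_{q,i}(o)$, where $q$ is the simulator's state after $(x,s)$, and $\lambda_{q,i}$ is the law of the remaining output when the next coin is $i$. A finite automaton computes $q$. Each $\lambda_{q,i}$ is recognisable, since the pending choice has a rational distribution and the loop then continues as usual. This proves the claim.

Taking the disjoint union of the two index sets, we obtain recognisable $F_0,F_1$ with
$$\sum\varphi(F_0,F_1)=r-E(C),\qquad c:=\sum(F_0+F_1)=\mathbb E|W|+\mathbb E|T|\in(0,\infty).$$
For each index take the two columns $(F_0,F_1)^{\mathsf T}$ and $(F_1,F_0)^{\mathsf T}$. Both rows then sum to $c$. By Lem. 5, $c$ is rational, and we get a symmetric looping channel $\bar C$ with $E(\bar C)=(r-E(C))/c$. $\square$

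**Theorem 17 (The Shannon bounding problem is undecidable).** *Fix a rational $\theta$ with $0<\theta<1$. For one-bit looping channels, each of the properties "the Shannon leakage is at most $\theta$", "at least $\theta$" and "exactly $\theta$" is co-r.e.-complete. The same three properties of the Shannon capacity are undecidable.*

*Proof.* Apply Lem. 16 to $R$, obtaining $\bar R,c,r$ with $0\le r\le1+c$. Put $\lambda=\min(\theta,1-\theta)/(1+c)$. Let $Q^\pm_L$ be the following visible mixture.

| Channel | Probability |
|---|---|
| $P^\pm_L$ | $\lambda$ |
| $\bar R$ | $\lambda c$ |
| leak nothing | $1-\theta-\lambda r$ |
| leak $x$ | $\theta-\lambda(1+c)+\lambda r$ |

These probabilities are non-negative rationals that sum to 1. Since $E(R)+cE(\bar R)=r$, the leakage of $Q^\pm_L$ is
$$\theta-\lambda\bigl(E(P^\pm_L)-E(R)\bigr).$$
By Thm. 13 this equals $\theta$ if $L$ does not halt. If $L$ halts, it is above $\theta$ for $Q^-_L$ and below $\theta$ for $Q^+_L$. That proves hardness, and membership follows from (1).

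Finally, $Q^\pm_L$ is symmetric and mutual information is concave in the prior. So its capacity is its leakage at the uniform prior. $\square$

## 8. A decidable case: tame HMM's

### 8.1. Finitely many kernels and images

We regard a matrix $H$ as the linear map $\delta\mapsto\delta H$.

**Definition 18 (Tame).** A looping HMM is *tame* if the maps $H_w$ have finitely many images as $w$ ranges over the paths from start, and finitely many kernels as $w$ ranges over the paths to stop. Empty paths are included.

Loop-free programs are tame. So are the following two classes, with arbitrary control flow and nesting of loops.

- *Every edge matrix is square and invertible.* This is the generic case for a fixed hidden state space. For example, an HMM-step in the sense of [1] has invertible edge matrices when its channel has no zero entries and its transition matrix is invertible.
- *Every edge matrix has at most one non-zero entry in each row and each column.* Kernels and images are then coordinate subspaces. This covers programs that only read or permute their hidden state, whatever they leak or branch on.

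Tame programs can still have infinitely many posteriors, and their matrices can satisfy complicated relations.

### 8.2. Equality of denotations as equality of matrix sums

Call two non-zero non-negative matrices *similar* if one is a positive multiple of the other, or if both have rank one and the same image. For a similarity class $\mathcal C$, let $T_P(\mathcal C)$ be the sum of $H_w$ over the runs $w$ of $P$ with $H_w\in\mathcal C$.

**Lemma 19 (Normal form).** *For any looping HMM's $P$ and $Q$ on $\mathcal X$, we have $[\![P]\!]=[\![Q]\!]$ if and only if $T_P=T_Q$.*

*Proof.* Similar matrices take $\pi$ to proportional vectors. Hence $[\![P]\!].\pi=\sum_{\mathcal C}\langle\pi T_P(\mathcal C)\rangle$, which proves "if".

For the converse, we first show that if non-zero $H,H'$ are dissimilar, then $\delta H$ and $\delta H'$ are linearly independent for some $\delta$. This is clear if both have rank one. So suppose that $H$ has rank at least 2 and that there is no such $\delta$. Then $\delta H'=t(\delta)\,\delta H$ for all $\delta\notin\ker H$. If $\delta_1H$ and $\delta_2H$ are independent, considering $\delta_1+\delta_2$ shows that $t(\delta_1)=t(\delta_2)$. Any two vectors outside $\ker H$ can be compared in this way with a third. So $t$ is constant and $H'=tH$, a contradiction.

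For each dissimilar pair, dependence therefore forces a non-zero homogeneous polynomial in $\delta$ to vanish. There are only countably many runs of $P$ and $Q$. Thus, for almost every prior $\pi$, every non-zero run matrix gives a non-zero vector, and different classes give different posteriors. At such a prior, equality of the hypers says that $\pi T_P(\mathcal C)=\pi T_Q(\mathcal C)$ for every $\mathcal C$. These priors span $\mathbb R^{\mathcal X}$. $\square$

### 8.3. The decision procedure

Lemma 19 leaves infinitely many equations, each between infinite sums. The next lemma decides them all at once.

**Lemma 20 (Comparing path sums in a linear group).** *Suppose we are given two finite directed multigraphs, each with a source and a sink, whose edges are labelled by matrices in $\mathrm{GL}_d(\mathbb Q)$. Write $g_w$ for the product of the labels along a path $w$. Suppose we are also given rationals $\kappa$ and $\rho<1$ such that*
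$$\sum_{\text{paths }w\text{ of length }m}|\det g_w|^{1/d}\le\kappa\rho^m\qquad\text{for all }m .$$
*Then we can decide whether the two graphs agree, for every $g\in\mathrm{GL}_d(\mathbb Q)$, on the sum of $g_w$ over the source-to-sink paths with $g_w\in\mathbb Q_{>0}\,g$.*

*Proof.* See Appendix A. $\square$

**Theorem 21 (Equality of tame HMM's is decidable).** *There is an algorithm that, given tame looping HMM's $P$ and $Q$, decides whether $[\![P]\!]=[\![Q]\!]$.*

*Proof.* We test the condition of Lem. 19. First compute, at each location, the images of the paths from start and the kernels of the paths to stop. To do that, push subspaces forwards along edges and pull them backwards until no new ones appear. Tameness ensures that this terminates.

A class of rank one is determined by its image, so only finitely many occur. Record the current image as part of the location. Then $T_P(\mathcal C)$ is a matrix of absorption probabilities of a finite rational Markov chain, and can be computed exactly.

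For classes of higher rank, annotate each location $\ell$ with one of its images $V$ and one of its kernels $U$. For an edge $e:\ell\to\ell'$, put an edge from $(\ell,V,U)$ to $(\ell',V',U')$ whenever
$$V'=VH_e\qquad\text{and}\qquad U=\{\delta:\delta H_e\in U'\}.$$
Along that edge, $H_e$ induces a linear map
$$V/(V\cap U)\;\longrightarrow\;V'/(V'\cap U').$$
It is onto by the first equation and one-to-one by the second. Choose rational bases for these quotients, making the same choices for $P$ and $Q$ at start and at stop. Every annotated edge is now labelled by an invertible matrix.

Fix a kernel $U$ and an image $V$ that occur for a run of rank $d\ge2$. There are finitely many such pairs, and each is constant on a similarity class. The runs with that kernel and image correspond bijectively to the annotated paths from $(\textit{start},\mathbb Q^{\mathcal X},U)$ to $(\textit{stop},V,0)$. If one program lacks either node, add it as an isolated node. Keep only the nodes whose quotient has dimension $d$.

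The label $g_w$ of such a path represents the isomorphism $\mathbb Q^{\mathcal X}/U\to V$ induced by $H_w$. So $g_w$ and $H_w$ determine each other linearly. Agreement of $T_P$ and $T_Q$ on these classes is therefore exactly the question in Lem. 20.

It remains to supply the bound that the lemma requires. For any annotated path, the entries of $g_w$ are linear combinations of those of $H_w$, with coefficients that depend only on the two end nodes. Hence $|\det g_w|^{1/d}$ is at most a computable constant times $\Sigma H_w$. An annotation of a path is determined by its first image and its last kernel, so each path has boundedly many annotations. The bound now follows from (1). $\square$

## 9. Related work

The semantics and its transformer dual are those of [1]. Iteration is treated in [2], and source-level reasoning in [3]. Corollary 14 does not affect the soundness of those methods. It shows that no effective extension of them can be complete for finite-state probabilistic loops.

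The bounding problem was posed by Yasuoka and Terauchi [11], and its complexity was studied further by Černý, Chatterjee and Henzinger [12]. Chadha, Kini and Viswanathan [5] proved it PSPACE-complete for the Shannon leakage of Boolean programs with loops, whose outputs range over a finite set. Theorem 17 shows that it becomes undecidable when probabilistic programs can leak inside a loop. Cortes, Mohri, Rastogi and Riley [13] give complexity results for the relative entropy of probabilistic automata. Elkouss and Pérez-García [14] prove the capacity of finite-state channels uncomputable, but there a sender controls an unbounded sequence of inputs. Our channels have a single input bit, and their leakage can be approximated.

The closest earlier result is Kiefer's [6]: it is undecidable whether the total variation distance between two labelled Markov chains exceeds a given rational. In our terms, that is the upper-bounding problem for the probability of guessing a uniform bit. It already implies that refinement is undecidable, by comparison with an erasure channel. The new features of Thm. 13 are that the non-halting instances have *equal* denotations, that the halting ones are separated by *every* sensitive test and in both directions, and that the specification is fixed.

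Several ingredients of our reduction are classical. Locating one fault in a purported computation is the usual method for proving universality problems undecidable [15]. Cancellation between even and odd subset sums underlies Prouhet's construction and the switching components of discrete tomography [16]. The decomposition of a concave function into elementary ones is familiar from scoring rules [17]. The identity between the entropy and the expected length of a string of fair coins is used by Knuth and Yao [18].

Theorem 21 follows Harju and Karhumäki [19] in deciding an equivalence of automata through a division ring; see also Worrell [20]. Their multitape automata have finitely many paths for each label. Ours can have infinitely many, which is why we need an analytic setting. Grabowski [21] observed that the Atiyah conjecture, together with spectral bounds, makes kernel problems over group rings decidable. Appendix A adapts that idea, using the theorem of Farkas and Linnell [22].

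## 10. Conclusions and prospects

The semantics of [1] forgets the names of observations. We have shown that, once loops are allowed, this abstraction turns a polynomial-time equivalence into an undecidable one. Restricting attention to a single entropy, a single prior or a single secret bit does not restore decidability.

Two forms of reasoning remain available. Strict inequalities between computable leakages can be confirmed by approximation, using (1). Equality can be decided for tame programs.

We have not determined whether refinement is decidable for tame programs. Nor do we know whether equality remains decidable when only the images, or only the kernels, are finite in number.

## Appendix A. Proof of Lemma 20 [§8.3]

### A.1. Facts from the literature

Let $q$ be an odd prime. Let $\Gamma$ be the group of $d\times d$ matrices over the $q$-adic integers that are congruent to the identity modulo $q$, regarded as a discrete group. Left convolution on $\ell^2\Gamma$ gives inclusions
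$$\mathbb Q\Gamma\subseteq\ell^1\Gamma\subseteq\mathcal N\Gamma\subseteq\mathcal U\Gamma .$$
Here $\mathcal N\Gamma$ is the group von Neumann algebra, and $\mathcal U\Gamma$ is its algebra of affiliated operators. The operator norm is at most the $\ell^1$ norm. We use three facts.

**(F1)** There is a division ring $\mathcal D$ with $\mathbb Q\Gamma\subseteq\mathcal D\subseteq\mathcal U\Gamma$ [22, Thm. 1.1].

**(F2)** On injective $n\times n$ matrices over $\mathcal N\Gamma$, the Fuglede–Kadison determinant $\mathrm{Det}$ is multiplicative. It satisfies $\mathrm{Det}\,M\le\|M\|^n$, and $\mathrm{Det}(tM)=t^n\,\mathrm{Det}\,M$ for $t>0$. On a block-triangular matrix with injective diagonal blocks, it is the product of their determinants [23, §3.2].

**(F3)** Every injective square matrix over $\mathbb Z\Gamma$ has $\mathrm{Det}\ge1$. This holds because $\Gamma$ is residually finite [24], [23, Ch. 13].

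### A.2. Passing to a congruence subgroup

Choose $q$ so that it divides no denominator in any label or its inverse. Let $G$ be the group generated by the labels, and put
$$\Gamma_1=\Gamma\cap\mathrm{SL}_d(\mathbb Q),\qquad N=\mathbb Q_{>0}\,\Gamma_1 .$$
Each element of $N$ is uniquely $t\gamma$ with $t\in\mathbb Q_{>0}$ and $\gamma\in\Gamma_1$. Indeed $t$ must be the positive $d$-th root of the determinant. In particular, membership of $N$ is decidable.

The subgroup $N\cap G$ has finite index in $G$. To see this, consider the homomorphism
$$G\to\mathrm{GL}_d(\mathbb F_q)\times\mathbb Q^\times/(\mathbb Q_{>0})^{d(q-1)},\qquad g\mapsto(g\bmod q,\ \det g).$$
Its image is finite, since the image in the second factor is a finitely generated abelian group of finite exponent. If $g$ is in the kernel, then $\det g=s^{d(q-1)}$ for a positive rational $s$ that is a $q$-adic unit. Then $t=s^{q-1}$ is 1 modulo $q$, and so $g/t\in\Gamma_1$.

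By search we can therefore find $c_1=1,c_2,\dots,c_k\in G$, in distinct right cosets of $N$, with the following property. For each $i$ and each label $g_e$ there are unique $t,\gamma,j$ such that
$$c_i\,g_e=t\,\gamma\,c_j,\qquad t\in\mathbb Q_{>0},\quad\gamma\in\Gamma_1. \tag{5}$$

Define a square matrix $A$ over $\mathbb Q\Gamma$, of size $n$ say. It is indexed by the pairs $(v,i)$, where $v$ is a node of the disjoint union of the two graphs. For each edge $e:v\to v'$ and each $i$, add the element $t\gamma$ of (5) to the entry at $((v,i),(v',j))$.

Along a path $w$ these elements multiply to $t_w\gamma_w$, where $c_ig_w=t_w\gamma_wc_j$. Thus $t_w=|\det(c_ig_wc_j^{-1})|^{1/d}$. By hypothesis, $\sum_mA^m$ converges in the $\ell^1$ norm at a computable geometric rate. Its sum is $(1-A)^{-1}$.

Let the row vector $\alpha$ be $+1$ at (first source, 1) and $-1$ at (second source, 1). Let the column vector $\beta_j$ be 1 at (first sink, $j$) and at (second sink, $j$). All their other entries are zero. Put
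$$\xi_j=\alpha(1-A)^{-1}\beta_j\in\ell^1\Gamma .$$
The coefficient of $\gamma$ in $\xi_j$, multiplied by the matrix $\gamma c_j$, is the difference between the two path sums for the class $\mathbb Q_{>0}\gamma c_j$. These classes are distinct for distinct $(\gamma,j)$ with $\gamma\in\Gamma_1$, and they contain every $g_w$. So we must decide whether all the $\xi_j$ are zero.

### A.3. A computable gap

Fix $j$, and write $\xi,\beta$ for $\xi_j,\beta_j$. Let $D$ be a common denominator of the coefficients in $A$. Let $B$ be the sum of the $\ell^1$ norms of the entries of $1-A$. We claim that
$$\xi=0\qquad\text{or}\qquad\|\xi\|_1\;\ge\;\epsilon:=D^{-n-1}B^{-n}. \tag{6}$$

The matrix $1-A$ is invertible over $\mathcal U\Gamma$. It therefore has no non-zero null vector over the division ring $\mathcal D$ of (F1), and so it is invertible over $\mathcal D$. Hence $\xi\in\mathcal D$. If $\xi\ne0$, then $\xi$ is invertible in $\mathcal U\Gamma$, and thus injective on $\ell^2\Gamma$.

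Now consider
$$M=\begin{pmatrix}1-A&\beta\\\alpha&0\end{pmatrix}=\begin{pmatrix}1&0\\\alpha(1-A)^{-1}&1\end{pmatrix}\begin{pmatrix}1-A&0\\0&-\xi\end{pmatrix}\begin{pmatrix}1&(1-A)^{-1}\beta\\0&1\end{pmatrix}.$$
All three factors are injective, and $DM$ has entries in $\mathbb Z\Gamma$. We calculate
$$\begin{aligned}1&\le\mathrm{Det}(DM)&&\text{by (F3)}\\&=D^{n+1}\,\mathrm{Det}(1-A)\,\mathrm{Det}(-\xi)&&\text{by (F2) and the factorisation}\\&\le D^{n+1}B^n\,\|\xi\|_1&&\text{by the norm bound in (F2).}\end{aligned}$$
This proves (6).

Finally, truncate $\sum_m\alpha A^m\beta$ so that the error is at most $\epsilon/3$ in the $\ell^1$ norm. The truncation is a finite formal combination of rational matrices with rational coefficients, so its norm can be computed exactly. By (6), $\xi=0$ if and only if that norm is less than $\epsilon/2$. $\square$
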